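\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\unit}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\conf}{\mathcal{C}}
\newcommand{\bim}{\mathfrak{M}}
\newcommand{\img}[1]{\mathop{\mathrm{IMG}}(#1)}
\newcommand{\arr}{\rightarrow}
\newcommand{\alb}{\mathsf{X}}
\newcommand{\aly}{\mathsf{Y}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\CP}{\mathbb{P}\C^2}
\newcommand{\CS}{\widehat{\C}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\si}{\mathsf{s}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

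\title[A polyhedral model of a Julia set in $\CP$]{A short proof of
Nekrashevych's theorem on a Julia set in $\CP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Nekrashevych's description of the Julia
set of $f(z, w)=((1-2z/w)^2, (1-2/w)^2)$ as an inverse limit of
polyhedra, and remove its assumption of sub-hyperbolicity.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

One of the first examples of post-critically finite endomorphisms
of $\CP$, due to J.~E. Forn{\ae}ss and N.~Sibony~\cite{FS}, is
given in suitable coordinates by
\[f(z, w)=\left(\left(1-\frac{2z}{w}\right)^2,\quad
\left(1-\frac{2}{w}\right)^2\right).\]
It arose again in the work of L.~Bartholdi and
V.~Nekrashevych~\cite{BN} on topological polynomials.

In~\cite{N:julia} Nekrashevych constructed three-dimensional
polyhedra $\M_n$ and maps $\iota_n, p_n:\M_{n+1}\arr\M_n$. His main
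result~\cite[Theorem~5.7]{N:julia} concerns the map induced by the
$p_n$ on the inverse limit taken along the $\iota_n$. It states
that this map is conjugate to the limit dynamical system of the
iterated monodromy group $\img{f}$ and, provided that $f$ is
sub-hyperbolic, to the action of $f$ on its Julia set.
Sub-hyperbolicity is left there as a conjecture. We prove the first
conjugacy, for the same polyhedra and maps, in
Theorem~\ref{th:model}. We prove the second, with no hypothesis, in
Theorem~\ref{th:julia}.

The original proof is algebraic. It finds $\img{f}$ by computations
with Dehn twists acting on a free group, embeds it into a larger
group $\G$, and determines the nucleus of $\G$, which has 288
elements. The model is then extracted from the subgroups of the
nucleus and from their sections.

Our proof uses instead that both $f$ and its model act on
configurations of four points, lying in a plane in one case and on
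a tripod in the other. The generators of $\G$, and the faces of the
model, correspond to the configurations in which two points collide
or all four are collinear. The recursion defining $\G$ then just
records the order of a few real numbers and of their square roots.
The groups attached to the vertices of the model are finite because
they are local monodromy groups of $f$. The nucleus is not needed,
and contraction of $\img{f}$ is obtained as a consequence.

The model and its interpretation by tripods are
from~\cite{N:julia}. The group $\G$ is from~\cite{N:cantor}; its
relation to complex conjugation, which is our starting point, is
mentioned in~\cite{N:julia} but neither proved nor used there.
Describing the complement of a real arrangement through its
chambers is a classical idea, see~\cite{Sal}. For the general
theory of models of expanding maps,
see~\cite{IS,N:models,N:polytopal}, and for iterated monodromy
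groups of other endomorphisms of $\CP$, see~\cite{BK,N:mating}. No
result of these papers is assumed below.

\subsection{Overview of the paper}

Section~\ref{s:map} writes $f$ as a squaring map and bounds its
local monodromy. Section~\ref{s:tech} recalls the definition of the
limit dynamical system and proves the criterion by which we
recognize it. The recursion for $\G$ is derived in
Section~\ref{s:img}. In Section~\ref{s:model} we define the model,
apply the criterion, and check that our polyhedra are the ones
given by the cut-and-paste rule of~\cite{N:julia}.

Section~\ref{s:julia} takes the place of the conjecture. We do not
construct an expanding metric. We show that preimages of small
balls shrink, which is enough to code the Julia set directly.

\section{The map}
\label{s:map}

In homogeneous coordinates $f[z:w:u]=[(w-2z)^2:(w-2u)^2:w^2]$. This
map has degree four. Its critical lines are $w=2z$, $w=2u$, and
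$w=0$, and
\begin{gather*}
\{w=2z\}\mapsto\{z=0\}\mapsto\{z=u\}\mapsto\{z=w\}\mapsto\{z=u\},\\
\{w=2u\}\mapsto\{w=0\}\mapsto\{u=0\}\mapsto\{w=u\}\mapsto\{w=u\}.
\end{gather*}
Let $V$ be the union of the six post-critical lines. The point
$q_\infty=[1:0:0]$ is superattracting and is its own only preimage.
The Julia set $J$ is the complement of its basin~\cite{FS}.

On the coordinate $w$ we get the map $\wh f(w)=(1-2/w)^2$ of $\CS$.
It is post-critically finite without periodic critical points, so
it uniformly expands an orbifold metric~\cite[\S 19]{Mil}. In
particular, the lifts of a given path by $\wh f^n$, and the
components of the preimage of a sufficiently small disc under
$\wh f^n$, have diameters tending uniformly to zero.

The set $\conf=\CP\setminus V$ is the space of quadruples
$(Z_\alpha, Z_\beta, Z_\gamma, z)$ of distinct points of $\C$
modulo affine maps. We use two normalizations of a quadruple:
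\[(0, 1, w, z)\quad\text{and}\quad(1, \omega, -1, \zeta),\qquad
\text{where}\quad\zeta=1-2z/w,\quad\omega=1-2/w.\]
Note that $\Im\omega$ and $\Im w$ have the same sign. In these
terms $f$ is
\begin{equation}\label{eq:square}
(1, \omega, -1, \zeta)\mapsto(0, 1, \omega^2, \zeta^2).
\end{equation}

A \emph{conical ball} is an open Euclidean ball $U$ in one of the
charts $u=1$, $w=1$ such that every line of $V$ meeting $U$ passes
through its center. The next lemma is an instance of the bounded
ramification studied by T.~Ueda~\cite{Ueda}.

\begin{lemma}\label{l:local}
Let $U$ be a conical ball. Every component of $f^{-n}(U)$ is mapped
onto $U$ with degree at most $64$. For $t\in U\setminus V$, the
group $\pi_1(U\setminus V, t)$ acts on $\bigsqcup_n f^{-n}(t)$
through a finite quotient.
\end{lemma}

\begin{proof}
The orbit of a point other than $q_\infty$ meets each of the lines
$w=2u$ and $w=0$ at most once. After its first visit to $w=2z$ it
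stays in the curve $z(z-u)(z-w)=0$, which meets $w=2z$ only on
those two lines. So the orbit is critical at most three times, and
the local degree of $f^n$ at the point is at most $4^3$.

For fixed $n$ this proves the first claim for a sufficiently small
concentric ball $U'$. The degrees in question are the sizes of the
monodromy orbits, and $U'\setminus V\subset U\setminus V$ is a
homotopy equivalence. Hence the claim holds for $U$. Finally, the
finitely generated group $\pi_1(U\setminus V)$ has finitely many
subgroups of index at most $64$, and their intersection acts
trivially.
\end{proof}

\section{Techniques}
\label{s:tech}

\subsection{Limit dynamical systems}
We follow the terminology of~\cite{N:book}. A \emph{self-similar
group} over a finite alphabet $\aly$ is a group $G$ of
length-preserving permutations of the set of words $\aly^*$, such
that for all $g\in G$ and $v\in\aly^*$ there is a \emph{section}
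$g|_v\in G$ with $g(vv')=g(v)g|_v(v')$ for all $v'$. Its
\emph{bimodule} is the set $\aly\cdot G$, with the obvious right
action and the left action given by $g\cdot y=g(y)\cdot g|_y$. The
$n$th tensor power of the bimodule is $\aly^n\cdot G$, with the
same rule. A \emph{basis} is a transversal of the right orbits; any
basis can be used as the alphabet.

\begin{defi}
The group $G$ is \emph{contracting} if there is a finite subset of
$G$ that contains, for each $g\in G$, the sections $g|_v$ at all
sufficiently long words $v$. Sequences $\by=\ldots y_2y_1$ and
$\by'=\ldots y_2'y_1'$ in $\aly^{-\omega}$ are \emph{asymptotically
equivalent} if $g_n(y_n\ldots y_1)=y_n'\ldots y_1'$ for all $n$,
where $g_n\in G$ takes finitely many values. The \emph{limit
dynamical system} of a contracting group is the quotient of
$\aly^{-\omega}$ by this relation, with the map induced by the
shift $\si(\by)=\ldots y_3y_2$.
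\end{defi}

Thus, to identify a self-map of a compact metrizable space with the
limit dynamical system, it suffices to find a continuous surjective
semiconjugacy from the shift whose fibers are the asymptotic
equivalence classes.

\subsection{Contracting models}
Let $G$ act from the right, properly and co-compactly, by
isometries on a metric space $\Xi$ with compact closed balls. Let
$I_y:\Xi\arr\Xi$, for $y\in\aly$, be $\lambda$-Lipschitz maps,
where $\lambda<1$, such that
\begin{equation}\label{eq:equiv}
I_y(\xi g)=I_{g(y)}(\xi)\,g|_y.
\end{equation}
Maps indexed by a word will always be composed with the leftmost
letter applied first; then~\eqref{eq:equiv} holds for words too.
Let $\M_n$ be the quotient of $\Xi\times\aly^n$ by the
identifications $(\xi g, v)\sim(\xi, g(v))$. It is compact and
metrizable. Define $\iota_n, p_n:\M_{n+1}\arr\M_n$ by
\[\iota_n[\xi, yv]=[I_y(\xi), v],\qquad p_n[\xi, vy]=[\xi, v].\]
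The maps $p_n$ induce a self-map $p_\infty$ of the inverse limit
$\M_\infty$ of the spaces $\M_n$ along the maps $\iota_n$.

The following criterion is due to Nekrashevych~\cite{N:models}. We
include a proof.

\begin{proposition}\label{pr:criterion}
The group $G$ is contracting, and $(\M_\infty, p_\infty)$ is
topologically conjugate to its limit dynamical system.
\end{proposition}

\begin{proof}
Take a closed ball $D$, with center $o$, so large that $DG=\Xi$ and
$I_y(D)\subset D$ for all $y$. The points $I_v(o)\in D$ and
$I_v(og)\in Dg|_v$ are at distance at most
$\lambda^{|v|}\dist(o, og)$. Hence, for long $v$, the section
$g|_v$ lies in the finite set of elements $h$ with
$\dist(D, Dh)\le 1$. So $G$ is contracting.

Let $e(\by)$ be the common point of the nested sets
$I_{y_n\ldots y_1}(D)$, and put
\[\chi_k(\by)=[e(\si^k\by), y_k\ldots y_1]\in\M_k.\]
We have $\iota_k\chi_{k+1}=\chi_k$ and $p_k\chi_{k+1}=\chi_k\si$,
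so $\chi=(\chi_k)$ is a continuous semiconjugacy from $\si$ to
$p_\infty$. For $n>k$ the image of $[\xi, y_n\ldots y_1]$ in $\M_k$
is $[I_{y_n\ldots y_{k+1}}(\xi), y_k\ldots y_1]$. Consequently:
\begin{itemize}
\item[$(*)$] the image of $[\xi, y_n\ldots y_1]$ in $\M_k$ tends to
$\chi_k(\by)$ as $n\to\infty$, uniformly in $\by$ and in $\xi$ from
a bounded set.
\end{itemize}
Every point of $\M_n$ has a representative with $\xi\in D$. So
$\chi$ has dense image by $(*)$, and is onto by compactness.

If $\by$ and $\by'$ are asymptotically equivalent by means of
$g_n$, then $[og_n, y_n\ldots y_1]=[o, y_n'\ldots y_1']$, and $(*)$
gives $\chi(\by)=\chi(\by')$. Conversely, if
$\chi_n(\by)=\chi_n(\by')$, then some $g_n$ maps $y_n\ldots y_1$ to
$y_n'\ldots y_1'$ and satisfies $e(\si^n\by)=e(\si^n\by')g_n$. Then
$Dg_n$ meets $D$, which leaves finitely many possible values of
$g_n$.
\end{proof}

\section{The iterated monodromy group}
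\label{s:img}

\subsection{Inverse branches}
Let $\pr:\wt\conf\arr\conf$ be the universal covering, and let
$\wt t$ lie over a non-real point $t$. The group $\img{f}$ is the
quotient of $\pi_1(\conf, t)$ by the kernel of its action on
$\bigsqcup_n f^{-n}(t)$.

Complex conjugation $\tau$ commutes with $f$. Let $\Pi$ be the
group, acting from the right, of the homeomorphisms of $\wt\conf$
that cover the identity (\emph{even} elements) or $\tau$
(\emph{odd} elements). Its even part is $\pi_1(\conf, t)$. An even
or odd \emph{branch} is a continuous map
$\phi:\wt\conf\arr\wt\conf$ such that $f\circ\pr\circ\phi$ is equal
to $\pr$ or to $\tau\circ\pr$, respectively. Two branches of the
same parity that agree at a point are equal. The group $\Pi$ acts
on branches from both sides:
$(g\cdot\phi\cdot h)(\eta)=\phi(\eta g)h$. The even branches form
the usual bimodule of $f$, which consists of the homotopy classes
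of paths from $t$ to $f^{-1}(t)$. Namely, $\phi$ corresponds to the
projection of a path from $\wt t$ to $\phi(\wt t)$.

Consider two sets $\Delta\subset P\subset\conf$ of configurations
with $\Im\omega\ge 0$. In $\Delta$ the point $z$ lies in the convex
hull of $Z_\alpha, Z_\beta, Z_\gamma$. In $P$ the point $\zeta$
lies in the convex hull of $\pm 1, \pm\omega$. The interior
$P^\circ$ is a bundle of open parallelograms over a half-plane, so
it is contractible. Every point of $P$ has arbitrarily small bidisc
neighborhoods meeting $P^\circ$ in a non-empty connected set, since
an open set with convex slices and connected projection is
connected. Therefore a lift of $P^\circ$ to $\wt\conf$ extends
continuously to $P$. We fix such a lift and regard $P$ as a subset
of $\wt\conf$.

Take the square root from the closed upper half-plane to the closed
first quadrant. For $\Im w>0$ it maps the segment $[1, w]$ to an
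arc of a hyperbola centered at $0$, which lies between $0$ and its
chord. So it maps the convex hull of $0, 1, w$ into that of
$0, 1, \sqrt w$; by continuity this holds for real $w$ as well. We
get four maps $\phi_x:\Delta\arr P$, for
$x\in\alb=\{1, 2, 3, 4\}$, sending $(z, w)$ to the points
\[(\zeta, \omega)=(\sqrt z, \sqrt w),\quad(-\sqrt z, \sqrt w),\quad
\bigl(\overline{\sqrt z}, -\overline{\sqrt w}\bigr),\quad
\bigl(-\overline{\sqrt z}, -\overline{\sqrt w}\bigr),\]
respectively. By~\eqref{eq:square} they extend to branches, even
for $x=1, 2$ and odd for $x=3, 4$. These four points and their
conjugates are all the preimages of $(z, w)$ and of
$(\overline z, \overline w)$. Hence every branch is uniquely of the
form $\phi_x\cdot h$, and the rule
\begin{equation}\label{eq:branches}
\phi_x(\eta g)=\phi_{g(x)}(\eta)\,g|_x
\end{equation}
defines an action of $\Pi$ on $\alb^*$.

Let $\G$ be the resulting self-similar group and let
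$\bim=\alb\cdot\G$ be its bimodule. For $v\in\alb^n$, exactly one
of the point $\pr\phi_v(\wt t)$ and its conjugate belongs to
$f^{-n}(t)$. This identifies the action of $\pi_1(\conf, t)$ on
$\alb^n$ with the monodromy action. Thus $\img{f}$ is the image in
$\G$ of the even part of $\Pi$.

\subsection{Meridians and reflections}
For $j\in\{\alpha, \beta, \gamma\}$, denote by the same letter $j$
the \emph{meridian}, based in $P^\circ$, in which $z$ runs along a
small circle around $Z_j$. We write $g=(g|_1, g|_2, g|_3, g|_4)$ if
$g$ fixes the letters, and write $g$ as a permutation of $\alb$ if
its sections are trivial.

If $z$ circles $0$, then $\zeta$ makes half a turn around $0$
inside $P^\circ$. If $z$ circles $1$, then the four values of
$\zeta$ circle $1, -1, 1, -1$. If $z$ circles $w$, then they circle
$\omega, -\omega, -\omega, \omega$, and $-\omega$ is not a marked
point. Hence in $\G$
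\[\alpha=(12)(34),\qquad
\beta=(\alpha^{\pm 1}, \gamma^{\pm 1}, \alpha^{\pm 1}, \gamma^{\pm 1}),\qquad
\gamma=(\beta^{\pm 1}, \unit, \unit, \beta^{\pm 1}),\]
where $\unit$ is the identity. By induction on the length of words,
$\alpha^2, \beta^2, \gamma^2$ act trivially, so the signs can be
dropped.

A \emph{chamber} is a component of the real part of $\conf$, i.e.,
an order of the four points on a line, up to reversal. We write
$[\gamma\alpha z\beta]$ for $Z_\gamma<Z_\alpha<z<Z_\beta$, and so
on. Eight chambers meet $P$, each in a connected set. The
\emph{reflection} of such a chamber $R$ is the odd element of $\Pi$
fixing $R\cap P$ pointwise. It is an involution.

Suppose that two of these chambers, with reflections $s$ and $s'$,
differ by moving $z$ across $Z_j$. Then $ss'$ is represented by a
loop, near a point of their common edge, which goes from one
chamber to the other inside $P$ and returns along the conjugate
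path. As $z-Z_j$ has opposite signs on the two chambers, this loop
is an odd power of the meridian $j$. So $s'=sj=js$ in $\G$. Naming
three of the reflections $a, b, c$, we obtain all eight:
\begin{equation}\label{eq:chambers}
\begin{array}{rlrlrlrl}
a: & [\gamma\alpha z\beta], & \quad a\alpha: & [\gamma z\alpha\beta], &
\quad a\alpha\gamma: & [z\gamma\alpha\beta], & \quad b: & [\gamma\beta z\alpha],\\
c\gamma: & [\alpha\gamma z\beta], & c: & [\alpha z\gamma\beta], &
\alpha c: & [z\alpha\gamma\beta], & b\beta: & [\alpha\beta z\gamma].
\end{array}
\end{equation}
Interchanging $Z_\alpha$ with $Z_\gamma$ interchanges the two rows.

\subsection{The recursion}

\begin{proposition}\label{pr:recursion}
The group $\G$ is generated by the nine elements
\begin{equation}\label{eq:recursion}
\begin{aligned}
\alpha&=(12)(34), & a&=(13)(24), & a\alpha&=(14)(23),\\
\beta&=(\alpha, \gamma, \alpha, \gamma), & b&=(a\alpha, a\alpha, c, c), &
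b\beta&=(a, a\alpha\gamma, \alpha c, c\gamma),\\
\gamma&=(\beta, \unit, \unit, \beta), & c&=(b\beta, b\beta, b, b), &
c\gamma&=(b, b\beta, b, b\beta).
\end{aligned}
\end{equation}
Parity is well defined on $\G$. The group $\img{f}$ is its even
subgroup, and $\aly=\{1, 2, 3\cdot b, 4\cdot b\}$ is a basis of the
bimodule of $\img{f}$.
\end{proposition}

\begin{proof}
The meridians generate the fundamental group of a fiber of the
fibration $(z, w)\mapsto w$. The quotient of $\Pi$ by this subgroup
acts on the universal covering of $\C\setminus\{0, 1\}$ as the
reflection group of an ideal triangle, and $a, b, c$ map to its
three generators. So the nine elements generate $\G$.

The first column of~\eqref{eq:recursion} was found above. On the
chamber $w<0<z<1$ of $a$ we have $\phi_1=\phi_3$ and
$\phi_2=\phi_4$. On the chamber $w<z<0$ of $a\alpha$ we have
$\phi_1=\phi_4$ and $\phi_2=\phi_3$. As a branch is determined by
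its parity and one value, this gives the formulae for $a$ and
$a\alpha$. For the same reason, if $\phi_x$ maps the chamber of $s$
into the chamber of $s'$, then $s(x)=x$ and $s|_x=s'$. Taking
square roots, and recalling that
$(Z_\alpha, Z_\beta, Z_\gamma)=(1, \omega, -1)$ in the image, we
find:
\[\begin{array}{|cc||cc|cc|}
\hline
s & \text{chamber} & \text{image under }\phi_1 & s|_1 &
\text{image under }\phi_2 & s|_2\\ \hline
b & 0<z<1<w & -1<\zeta<1<\omega & a\alpha & -1<\zeta<1<\omega & a\alpha\\
b\beta & 0<1<z<w & -1<1<\zeta<\omega & a & \zeta<-1<1<\omega & a\alpha\gamma\\
c & 0<z<w<1 & -1<\zeta<\omega<1 & b\beta & -1<\zeta<\omega<1 & b\beta\\
c\gamma & 0<w<z<1 & -1<\omega<\zeta<1 & b & -1<\zeta<\omega<1 & b\beta\\
\hline
\end{array}\]
On these chambers $\phi_4$ and $\phi_3$ are $\phi_1$ and $\phi_2$
followed by the interchange of $Z_\alpha$ and $Z_\gamma$. This
gives the remaining sections.

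Suppose that an odd $g\in\Pi$ acts trivially on $\alb^*$. Take
$\eta\in\Delta$ with $w=2i$, a value which $\phi_1$ preserves. All
sections $g|_{11\ldots 1}$ are odd. By~\eqref{eq:branches}, a path
from $\eta$ to $\eta g$ then projects to a path in $\CS$ which has,
for every $n$, a lift by $\wh f^n$ going from $2i$ to $-2i$. This
contradicts expansion of $\wh f$. So parity descends to $\G$. The
last assertion holds because the four branches of $\aly$ are even.
\end{proof}

In particular, $\G$, its subgroup $\img{f}$, and the basis $\aly$
are those of~\cite[Section~5.1]{N:julia}.

\section{The polyhedral model}
\label{s:model}

\subsection{Tripods}
Consider a tripod with feet $Z_\alpha, Z_\beta, Z_\gamma$, whose
legs have lengths $l=(l_\alpha, l_\beta, l_\gamma)$ with $l_j\ge 0$
and sum $1$, and a point $z$ on it. Let $d_j$ be the distance from
$z$ to the center if $z$ is on the leg $j$, and $0$ otherwise. The
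pairs $(l, d)$ form a polyhedron $\T\subset\R^6$. It consists of
three tetrahedra $A_1ABC$, $B_1ABC$, $C_1ABC$, one for each leg.
Here $l$ is the first, second, or third unit vector at the vertices
named $A$, $B$, or $C$, with $d=0$ at $A, B, C$ and $d=l$ at
$A_1, B_1, C_1$.

We label the nine triangles other than $ABC$ by the
elements~\eqref{eq:recursion}. The face where $z=Z_j$ gets the
label $j$. On each of the other six faces one leg has length zero,
so that the four points lie on a segment, and the label is given by
their order according to~\eqref{eq:chambers}. Writing $K_s$ for the
face with label $s$, we have
\begin{alignat*}{3}
K_\alpha&=A_1BC, &\qquad K_a&=B_1BC, &\qquad K_{a\alpha}&=C_1BC,\\
K_\beta&=B_1AC, & K_b&=A_1AC, & K_{b\beta}&=C_1AC,\\
K_\gamma&=C_1AB, & K_c&=A_1AB, & K_{c\gamma}&=B_1AB.
\end{alignat*}
Put also $K_{a\alpha\gamma}=K_{a\alpha}\cap K_\gamma$,
$K_{\alpha c}=K_\alpha\cap K_c$, and $K_\unit=\T$.

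\begin{defi}
For $\xi\in\T$ let $\G_\xi$ be the group generated by the labels of
the faces containing $\xi$. The complex $\Xi$ is the quotient of
$\T\times\G$ by the identifications $(\xi, g)\sim(\xi, hg)$ for
$h\in\G_\xi$. We write its points as $\xi g$.
\end{defi}

In~\cite[Section~5.5]{N:julia} the complex $\Xi$ is derived from
the nucleus and is then brought to this explicit form. We start
from the explicit form.

\begin{lemma}\label{l:finite}
The groups $\G_\xi$ are finite.
\end{lemma}

\begin{proof}
We may assume that $\xi$ is a vertex. At a vertex two feet coincide
and $z$ is at a foot. Let $q\ne q_\infty$ be the real point of
$\CP$ with the same coincidences; for $A$ and $A_1$ it is
$(z, w)=(1, 1)$ and $(0, 1)$, respectively. Every label at $\xi$ is
either the meridian of a line through $q$, or the reflection of a
chamber that is contained in $\Delta$ and has $q$ in its closure.

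Let $U$ be a conical ball centered at $q$. There is a neighborhood
$W\subset U$ of $q$ such that $W\cap\Delta$ is connected. Indeed,
for $A$ and $A_1$ a bidisc will do, by convexity of the slices, and
the other cases follow by permuting $Z_\alpha, Z_\beta, Z_\gamma$
cyclically. Each label at $\xi$ fixes a point of $W\cap\Delta$, or
is represented by a loop in $U\setminus V$ based in $W\cap\Delta$.
So, as an element of $\Pi$, it preserves the component of
$\pr^{-1}(U\setminus V)$ containing $W\cap\Delta$. The stabilizer
of this component contains the image of $\pi_1(U\setminus V)$ with
index at most two. Its image in $\G$ is therefore finite, by
Lemma~\ref{l:local}.
\end{proof}

Thus $\Xi$ is a locally finite complex with a proper co-compact
action of $\G$. It is connected, since the labels generate $\G$.

\subsection{Unfolding}
The counterpart of the square root for tripods is the following
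operation. Glue two copies of a tripod at $Z_\alpha$. Take the
first and the second copy of $Z_\beta$ as the new feet $Z_\alpha$
and $Z_\gamma$, and the first copy of $Z_\gamma$ as the new foot
$Z_\beta$. Halve the arc between the copies of $Z_\beta$, and
collapse the second copy of the leg $\gamma$. The new legs have
lengths
\[l'=(l_\beta/2,\ l_\gamma,\ l_\alpha+l_\beta/2),\]
and the two copies of $z$ define two affine maps $\T\arr\T$:
\begin{align*}
I_1(l, d)&=\bigl(l', (d_\beta/2,\ d_\gamma,\ d_\alpha/2)\bigr),\\
I_2(l, d)&=\bigl(l', (0,\ 0,\ l_\alpha-d_\alpha/2+d_\beta/2)\bigr).
\end{align*}
Let $I_4$ and $I_3$ be $I_1$ and $I_2$, respectively, followed by
the interchange of the indices $\alpha$ and $\gamma$. Evaluation at
the vertices shows that $I_x(\xi)$ is the point denoted
$I(\xi\otimes x)$ in~\cite[Section~5.6]{N:julia}.

\begin{lemma}\label{l:extend}
The maps $I_x$ extend to continuous maps $\Xi\arr\Xi$ such that
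$I_x(\xi g)=I_{g(x)}(\xi)\,g|_x$ for all $\xi\in\Xi$ and $g\in\G$.
\end{lemma}

\begin{proof}
Use the formula, with $\xi\in\T$, as the definition. It respects
the identifications in $\Xi$ if
\[I_{s(x)}(\xi)=I_x(\xi)\in K_{s|_x}\]
for every label $s$ and every $\xi\in K_s$. By the symmetry between
$\alpha$ and $\gamma$, it is enough to check this for $x=1, 2$.

By construction $I_1=I_2$ on $K_\alpha$, and
$I_1(K_\beta)\subset K_\alpha$, $I_2(K_\beta)\subset K_\gamma$,
$I_1(K_\gamma)\subset K_\beta$. This settles the meridians. The
other faces come in three pairs.

If $l_\alpha=0$, then $l'_\alpha=l'_\gamma$. On $K_a$ the new
values of $d$ are $(d_\beta/2, 0, 0)$ and $(0, 0, d_\beta/2)$, so
$I_1=I_3$ and $I_2=I_4$. On $K_{a\alpha}$ they are
$(0, d_\gamma, 0)$ and $0$, so $I_1=I_4$ and $I_2=I_3$.

If $l_\beta=0$, then $l'_\alpha=0$. Both maps send $K_b$ to the leg
$\gamma$, i.e., into $K_{a\alpha}$. The face $K_{b\beta}$ is sent
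by $I_1$ to the leg $\beta$, i.e., into $K_a$, and by $I_2$ to the
foot $Z_\gamma$, i.e., into $K_{a\alpha\gamma}$.

If $l_\gamma=0$, then $l'_\beta=0$. Both maps send $K_c$ to the leg
$\gamma$, i.e., into $K_{b\beta}$. The face $K_{c\gamma}$ is sent
by $I_1$ to the leg $\alpha$, i.e., into $K_b$, and by $I_2$ to the
leg $\gamma$, i.e., into $K_{b\beta}$.
\end{proof}

\begin{lemma}\label{l:contract}
There is a $\G$-invariant length metric on $\Xi$, with compact
closed balls, in which all the maps $I_x$ are $0.9$-Lipschitz.
\end{lemma}

\begin{proof}
On the vectors $(l, d)$ with $l_\alpha+l_\beta+l_\gamma=0$ take the
norm $10|l|+|d|$, where
\[|l|=\sqrt{l_\alpha^2+l_\gamma^2},\qquad
|d|=|d_\alpha|+|d_\beta|+\sqrt 2\,|d_\gamma|.\]
Let $(l', d')$ be the image of such a vector under $I_x$. Up to
order, $l'_\alpha$ and $l'_\gamma$ are $-(l_\alpha+l_\gamma)/2$ and
$(l_\alpha-l_\gamma)/2$, so $|l'|=|l|/\sqrt 2$. The formulae also
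give $|d'|\le|d|/\sqrt 2+\sqrt 2\,|l|$. Therefore
\[10|l'|+|d'|\le 6\sqrt 2\,|l|+|d|/\sqrt 2\le 0.9\,(10|l|+|d|).\]
Measure lengths in every translate of $\T$ by this norm. Closed
balls are compact, since $\Xi$ is locally finite and the action is
co-compact. Each $I_x$ maps a translate of $\T$ into a translate of
$\T$ by one of the four affine maps, so it multiplies lengths of
paths by at most $0.9$.
\end{proof}

\subsection{The inverse limit}
As in~\cite{N:julia}, put
$\M_n=(\Xi\otimes\bim^{\otimes n})/\img{f}$. This is the quotient
of $\Xi\times\bim^{\otimes n}$ by the identifications
\[(\xi g, m)\sim(\xi, g\cdot m\cdot h),\qquad g\in\G,\quad
h\in\img{f}.\]
The maps $\iota_n, p_n:\M_{n+1}\arr\M_n$ are given by
$\iota_n[\xi, x\otimes m]=[I_x(\xi), m]$ for $x\in\alb$, and by
$p_n[\xi, m\otimes y]=[\xi, m]$ for $y\in\aly$.

\begin{theorem}\label{th:model}
Let $\M_\infty$ be the inverse limit of the spaces $\M_n$ along the
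maps $\iota_n$, and let $p_\infty$ be its self-map induced by the
maps $p_n$. Then $\img{f}$ is contracting, and
$(\M_\infty, p_\infty)$ is topologically conjugate to its limit
dynamical system.
\end{theorem}

\begin{proof}
The set $\aly$ is also a basis of $\bim$, so every element of
$\bim^{\otimes n}$ is uniquely $v\cdot h$ with $v\in\aly^n$ and
$h\in\G$. In this basis sections preserve parity, because the
branches of $\aly$ are even. If $h$ is odd, we can replace
$(\xi, v\cdot h)$ by $(\xi a, a\cdot v\cdot h)$. Hence every point
of $\M_n$ is of the form $[\xi, v]$ with $v\in\aly^n$. Moreover,
$[\xi, v]=[\xi', v']$ if and only if $\xi=\xi'g$ and $v'=g(v)$ for
an even $g$.

So $\M_n$, $\iota_n$, and $p_n$ are the objects of
Proposition~\ref{pr:criterion} for the group $\img{f}$ and the maps
$I_y(\xi)=I_x(\xi)h$, where $y=x\cdot h\in\aly$. Its hypotheses
hold by Lemmas~\ref{l:finite}, \ref{l:extend},
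and~\ref{l:contract}.
\end{proof}

\subsection{The cut-and-paste rule}
The polyhedra are also described in~\cite[Theorem~5.4 and
Proposition~5.8]{N:julia} by an inductive rule. Let us check that
it produces our spaces $\M_n$. Let $\mathfrak{A}$ consist of the
nine labels together with $a\alpha\gamma$, $\alpha c$, and $\unit$.
It is closed under taking sections, by~\eqref{eq:recursion}.

Start with $\T_0=\T$, and let $\kappa_{g, 0}$ be the identity of
$K_g$, for $g\in\mathfrak{A}$. We treat the pasting maps
$\kappa_{g, n}$ simply as relations. Every pair $h\in\mathfrak{A}$,
$x\in\alb$ gives a relation
$(\xi, x)\mapsto(\kappa_{h, n}(\xi), h(x))$ on $\T_n\times\alb$.
Let $\T_{n+1}$ be the quotient of $\T_n\times\alb$ by the relations
with $h|_x=\unit$, and let $\kappa_{g, n+1}$ be induced by the
union of those with $h|_x=g$.

\begin{proposition}
The space $\M_n$ is obtained from two copies of $\T_n$ by pasting
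each copy to itself by $\kappa_{g, n}$ for
$g=\alpha, \beta, \gamma$, and to the other copy by $\kappa_{g, n}$
for the eight odd elements $g\in\mathfrak{A}$.
\end{proposition}

\begin{proof}
Every $\G$-orbit in $\Xi$ meets $\T$ in one point $\xi$, whose
stabilizer is generated by the elements $s\in\mathfrak{A}$ with
$\xi\in K_s$. Hence $\M_n$ is the quotient of
$\T\times\alb^n\times(\G/\img{f})$ by the identifications
\[(\xi, v, \delta)\sim(\xi, s(v), s|_v\delta),\qquad
s\in\mathfrak{A},\quad\xi\in K_s.\]
By induction on $n$, those with $s|_v=\unit$ produce two copies of
$\T_n$, and those with $s|_v=g$ make up $\kappa_{g, n}$.
\end{proof}

\section{The Julia set}
\label{s:julia}

The tools of this section are familiar: orbifold
metrics~\cite[\S 19]{Mil}, shrinking of preimages of bounded
degree~\cite{CJY,Sumi}, normality of inverse branches~\cite{Ueda},
and coding by trees of preimages~\cite{Prz,N:book}. Diameters in
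$\CP$ refer to the Fubini--Study metric.

Put $r=|z|/\max(|w|, |u|)$. If $r\ge 6$, then
$r\circ f\ge(2r-1)^2/9\ge 2r$. So, for any $r_0\ge 6$, the compact
set $N=\{r\le r_0\}$ contains $f^{-1}(N)$ in its interior, and
$J=\bigcap_n f^{-n}(N)$. For $w\in\CS$, let $J_w$ and $N_w$ be the
intersections of $J$ and $N$ with the corresponding line through
$q_\infty$.

\subsection{Shrinking of preimages}

\begin{lemma}\label{l:slices}
Every slice $J_{w_0}$ has empty interior in its line.
\end{lemma}

\begin{proof}
Let $w_n=\wh f^n(w_0)$. On the line $w=1$ the map $f$ is the
Chebyshev polynomial $(1-2z)^2$, so $J_1=[0, 1]$. This proves the
lemma if some $w_n$ is $1$. Otherwise the orbit avoids
$2, 0, \infty, 1$. It does not converge to the repelling fixed
point $1$, and $\wh f^2\{0, 1, \infty\}=\{1\}$. So it visits some
compact set $L\subset\C\setminus\{0, 1\}$ infinitely often.

Let $\rho_w$ be the hyperbolic metric of the orbifold $\C$ with
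cone points of order two at $0, 1, w$. We use the Schwarz--Pick
lemma: holomorphic maps of hyperbolic orbifolds do not increase the
metric, and coverings preserve it. For $w\in L$, comparison with
discs of a fixed radius bounds $\rho_w$ on $N_w$ by a uniform
multiple of $|z(z-1)(z-w)|^{-1/2}|dz|$. So any two points of the
disc $N_w$ are joined in it by a path of length at most some
$\Lambda$, independent of $w\in L$.

For $w\ne 0, 1, 2, \infty$, the pull-back of $\rho_{\wh f(w)}$ by
$z\mapsto(1-2z/w)^2$ is the hyperbolic metric $\rho_w'$ with one
more cone point of order two, at $w-1$. Lift both metrics to the
unit disc uniformizing $\rho_w$, with $0$ over $w-1$. Comparing
$\rho_w'$ with the metric of the disc that has a single cone point
at $0$, we get
\[\rho_w'/\rho_w\ge\frac{1+|x|}{2\sqrt{|x|}}>1\]
at a point $x$ of the disc. In particular, there is $\mu>1$,
depending only on $\Lambda$, such that $\rho_w'\ge\mu\rho_w$ on
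$N_w$ whenever $w\in L$.

Let $q\in J_{w_0}$ and $w_n\in L$. Join $f^n(q)$ to the boundary of
$N_{w_n}$ by a path in $N_{w_n}$ of length at most $\Lambda$, and
lift it step by step to a path starting at $q$. All the lifts stay
in $N$. No step increases the length, and every step with
$w_k\in L$ divides it by at least $\mu$. So arbitrarily short paths
in the line join $q$ to the basin of $q_\infty$.
\end{proof}

\begin{lemma}\label{l:shrink}
Every point other than $q_\infty$ is the center of a conical ball
$U$ such that the largest diameter of a component of $f^{-n}(U)$
tends to zero.
\end{lemma}

\begin{proof}
Take concentric conical balls $U\Subset U'$, where $U'$ projects
into a disc of $\CS$ whose preimage components under $\wh f^n$
shrink. Suppose that, along a subsequence, some components $E_n$ of
$f^{-n}(U)$ have diameters bounded away from zero. Let
$W_n\supset E_n$ be the components of $f^{-n}(U')$. Passing to a
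further subsequence, we may assume that the degree of
$f^n:W_n\arr U'$ is constant (Lemma~\ref{l:local}) and that the
projections of $W_n$ converge to a point $w_*\in\CS$. Then the sets
$W_n$ accumulate only on $J_{w_*}$.

Let $z$ be the first coordinate in a chart, $u=1$ or $w=1$,
containing $J_{w_*}$. For large $n$ and $q\in U'$ put
\[F_n(T, q)=\prod_{q'\in W_n\cap f^{-n}(q)}(T-z(q')),\]
counting the points with multiplicities. The coefficients of $F_n$
are holomorphic in $q$ and uniformly bounded. By Montel's theorem
we may assume that $F_n$ converges locally uniformly to a monic
polynomial $F(T, q)$. All its roots lie in $J_{w_*}$. On some open
subset of $U'$ they are holomorphic functions of $q$, and these are
constant by Lemma~\ref{l:slices} and the open mapping theorem.
Hence $F$ does not depend on $q$. So the connected sets $z(E_n)$
lie in arbitrarily small neighborhoods of a fixed finite set. The
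diameters of $E_n$ then tend to zero, a contradiction.
\end{proof}

\subsection{Coding}

\begin{theorem}\label{th:julia}
The map $f:J\arr J$ is topologically conjugate to the limit
dynamical system of $\img{f}$, and hence to
$(\M_\infty, p_\infty)$.
\end{theorem}

\begin{proof}
Let $\ell_y$, for $y\in\aly$, be paths from $t$ to $f^{-1}(t)$
representing the branches $\phi_y$, and put
$t_v=\pr\phi_v(\wt t)$ for $v\in\aly^n$. The lifts by $f^n$,
starting at $t_v$, of the path $\ell_y$ and of a loop $g$ end at
$t_{yv}$ and $t_{g(v)}$, respectively.

Choose $r_0$ so that the interior of $N$ contains the paths
$\ell_y$ and loops generating $\pi_1(\conf, t)$. Cover $N$ by
finitely many balls from Lemma~\ref{l:shrink}. Let $\epsilon_n\to 0$
bound the diameters of the components of their preimages under
$f^n$. Let $\delta>0$ be such that every subset of $N$ of diameter
at most $\delta$ lies in one of the balls. By subdividing, we see
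that the lifts by $f^n$ of any fixed path in $N\setminus V$ shrink
uniformly.

For $\by\in\aly^{-\omega}$, let
$\ell_\by:[0, \infty)\arr N\setminus V$ be the path whose piece on
$[n, n+1]$ is the lift of $\ell_{y_{n+1}}$ starting at
$t_{y_n\ldots y_1}$. Then
$f(\ell_\by(\theta+1))=\ell_{\si\by}(\theta)$. Choose $k\ge 1$ with
$\epsilon_k\le\delta/2$, and then $m$ such that all the sets
$\ell_\by[m, m+k]$ have diameter at most $\delta/2$. The map $f^k$
sends $\ell_\by[m+k, m+(j+1)k]$ onto $\ell_{\si^k\by}[m, m+jk]$.
Induction on $j$ now shows that all the sets $\ell_\by[m, m+jk]$
have diameter at most $\delta$. Therefore $\ell_\by[m+n, \infty)$
has diameter at most $\epsilon_n$. So $\ell_\by$ converges,
uniformly in $\by$, to a point $\psi(\by)\in\bigcap_n f^{-n}(N)=J$.
The map $\psi$ is continuous, and $f\psi=\psi\si$.

To see that $\psi$ is onto, fix a path in $N\setminus V$ from $t$
to each ball of the cover that meets $J$. Let $q\in J$, and let $U$
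be a ball of the cover containing $f^n(q)$. The component of
$f^{-n}(U)$ containing $q$ is joined to some $t_v$, with
$v\in\aly^n$, by a lift of the fixed path. Letting $n\to\infty$, we
find that $q$ is in the closure of the image of $\psi$, which is
compact.

If $\by$ and $\by'$ are asymptotically equivalent, then
$t_{y_n\ldots y_1}$ and $t_{y_n'\ldots y_1'}$ are joined by a lift
of one of finitely many loops in $N\setminus V$. Hence
$\psi(\by)=\psi(\by')$.

Conversely, let $\psi(\by)=\psi(\by')$, and put $M=m+k$. The tails
$\ell_\by[n+M, \infty)$ and $\ell_{\by'}[n+M, \infty)$, together
with their common limit, form a connected set whose image under
$f^n$ has diameter at most $2\epsilon_k\le\delta$. So this set lies
in one component of $f^{-n}(U)$, for a ball $U$ of the cover.
Removing the complex curve $f^{-n}(V)$ does not disconnect the
component. Thus $\ell_\by(n+M)$ is joined to $\ell_{\by'}(n+M)$ by
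a path in $f^{-n}(U\setminus V)$.

Follow $\ell_\by[n, n+M]$, then this path, and then
$\ell_{\by'}[n, n+M]$ backwards. The image under $f^n$ is a loop
$g_n$ at $t$ with $g_n(y_n\ldots y_1)=y_n'\ldots y_1'$. It consists
of one of the $4^M$ paths of the form $\ell_{\by''}[0, M]$, a path
in $U\setminus V$, and the reverse of a second path of that form.
By Lemma~\ref{l:local}, such loops represent only finitely many
elements of $\img{f}$. So $\by$ and $\by'$ are asymptotically
equivalent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} L.~Bartholdi and V.~Nekrashevych, \emph{Thurston
equivalence of topological polynomials}, Acta Math. \textbf{197}
(2006), 1--51.

\bibitem{BK} J.~Belk and S.~Koch, \emph{Iterated monodromy for a
two-dimensional map}, Contemp. Math. \textbf{510} (2010), 1--11.

\bibitem{CJY} L.~Carleson, P.~W. Jones, and J.-C. Yoccoz,
\emph{Julia and John}, Bol. Soc. Brasil. Mat. \textbf{25} (1994),
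1--30.

\bibitem{FS} J.~E. Forn{\ae}ss and N.~Sibony, \emph{Critically
finite rational maps on $\mathbb{P}^2$}, Contemp. Math.
\textbf{137} (1992), 245--260.

\bibitem{IS} Y.~Ishii and J.~Smillie, \emph{Homotopy shadowing},
Amer. J. Math. \textbf{132} (2010), 987--1029.

\bibitem{Mil} J.~Milnor, \emph{Dynamics in one complex variable},
third ed., Princeton University Press, 2006.

\bibitem{N:book} V.~Nekrashevych, \emph{Self-similar groups}, Math.
Surveys and Monographs, vol.~117, Amer. Math. Soc., 2005.

\bibitem{N:cantor} V.~Nekrashevych, \emph{A minimal Cantor set in
the space of 3-generated groups}, Geom. Dedicata \textbf{124}
(2007), 153--190.

\bibitem{N:julia} V.~Nekrashevych, \emph{The Julia set of a
post-critically finite endomorphism of $\CP$}, arXiv:0811.2777.

\bibitem{N:models} V.~Nekrashevych, \emph{Combinatorial models of
expanding dynamical systems}, Ergodic Theory Dynam. Systems
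\textbf{34} (2014), 938--985.

\bibitem{N:mating} V.~Nekrashevych, \emph{Mating, paper folding,
and an endomorphism of $\CP$}, arXiv:1603.00079.

\bibitem{N:polytopal} V.~Nekrashevych, \emph{Polytopal
substitutions and conformal dimension}, arXiv:2610.31530.

\bibitem{Prz} F.~Przytycki, \emph{Hausdorff dimension of harmonic
measure on the boundary of an attractive basin for a holomorphic
map}, Invent. Math. \textbf{80} (1985), 161--179.

\bibitem{Sal} M.~Salvetti, \emph{Topology of the complement of real
hyperplanes in $\C^N$}, Invent. Math. \textbf{88} (1987), 603--618.

\bibitem{Sumi} H.~Sumi, \emph{Dynamics of sub-hyperbolic and
semi-hyperbolic rational semigroups and skew products}, Ergodic
Theory Dynam. Systems \textbf{21} (2001), 563--603.

\bibitem{Ueda} T.~Ueda, \emph{Critical orbits of holomorphic maps
on projective spaces}, J. Geom. Anal. \textbf{8} (1998), 319--334.

\end{thebibliography}

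\end{document}
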